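\documentclass[a4paper,12pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=RoyalBlue,citecolor=PineGreen]{hyperref}

\newcommand{\blue}{\text{blue}}
\newcommand{\red}{\text{red}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Flexible Labelings via Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Grasegger, Legersk\'y and Schicho proved that the edges of a connected graph can be assigned positive
lengths with infinitely many non-equivalent planar realizations exactly when the graph has a NAC-coloring.
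We give a short proof which needs neither valuations nor algebraic geometry.
The coloring is read off from the exponents of a minimal monomial in the directions of the edges.
\end{abstract}

\section{Introduction}

Suppose that a positive length is prescribed for each edge of a graph, and consider the ways of placing
the vertices in the plane so that all edges have these lengths. The lengths form a flexible labeling if
infinitely many placements remain after identifying those that differ by a rotation or a translation.
The generic situation is described by the theorem of Pollaczek-Geiringer~\cite{Geiringer} and
Laman~\cite{Laman}. For special lengths, a generically rigid graph may still move, as Dixon's mechanisms
on $K_{3,3}$ show~\cite{Dixon}.

The subject of this paper is the theorem of Grasegger, Legersk\'y and Schicho~\cite[Theorem~3.1]{GLS},
which tells when such lengths exist. The condition is that the graph has a NAC-coloring: its edges can be
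colored \red{} and \blue{}, using both colors, so that no cycle contains exactly one edge of some color.
We refer to~\cite{Clinch,GLSinjective} for later work based on this result.

A NAC-coloring gives a motion by an explicit formula, so the difficulty is to get a coloring from a
flexible labeling. Both proofs known to us find it at a complex configuration at infinity.
The original one~\cite{GLS} selects an irreducible curve of realizations, passes to its complex function
field, and obtains a valuation from Chevalley's Extension Theorem.
The proof of Schicho~\cite[Section~6.1]{Schicho} compactifies the complex configuration set in a product
of two projective spaces, and relies on the fact that a projective variety of positive dimension there
must meet the boundary.

Our proof uses only the given real realizations. We regard the directions of the edges as functions on the
set of realizations and form monomials in them. For a flexible labeling, the monomials span a vector space
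of infinite dimension. Hence, some monomial is not a linear combination of the finitely many ones whose
exponents are consecutive integers. We take a smallest such monomial and color the edges according to the
side of a skipped integer on which their exponents lie. A cycle with a single edge of one color would
express the monomial by smaller ones, and this finishes the argument. Apart from the notion of dimension,
all we need is that a nonzero polynomial in one variable has finitely many roots.

Some of the ingredients are borrowed. Complex edge vectors, the cycle equations together with their
conjugates, and coloring by a threshold come from~\cite{GLS,GLSinjective}, where the threshold is applied to
a valuation. The construction of a motion is the one from~\cite{GLS}, in the complex notation
of~\cite{Schicho}. Proving finiteness by using relations to decrease the Euclidean norm of an exponent
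vector is an idea from the work of Bieri and Strebel on metabelian groups~\cite{BieriStrebel}, and the general
link between valuations and the exponents occurring in relations goes back to Bergman~\cite{Bergman}.
What we add is the observation that a gap in a minimal exponent vector is already a NAC-coloring.
No result of the cited papers is used in the proof.

Section~\ref{sec:directions} contains the definitions and two basic properties of edge directions.
The theorem is proved and illustrated in Section~\ref{sec:proof}.

\section{Realizations and their Edge Directions}\label{sec:directions}

In this section, we recall flexible labelings and NAC-colorings from~\cite{GLS} and introduce the
functions on which the proof is based.

All graphs are finite and simple, and $V_G$ and $E_G$ stand for the vertex set and the edge set of a
graph~$G$. We identify the plane with $\CC$, so the direct isometries are the maps $z\mapsto \omega z+c$
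with $\omega,c\in\CC$ and $|\omega|=1$.

\begin{defn}
	A \emph{labeling} of a graph~$G$ is a map $\lambda\colon E_G\rightarrow\RR_+$ to the positive real numbers.
	A \emph{realization compatible with~$\lambda$} is a map $\rho\colon V_G\rightarrow\CC$, not necessarily
	injective, satisfying $|\rho(u)-\rho(v)|=\lambda(uv)$ for every $uv\in E_G$.
	Realizations $\rho$ and $\rho'$ are \emph{equivalent} if $\rho'=\sigma\circ\rho$ for a direct
	isometry~$\sigma$. The labeling is \emph{flexible} if its compatible realizations form infinitely many
	equivalence classes.
\end{defn}

\begin{defn}
	Let the edges of a graph be colored \red{} and \blue{}. A cycle is \emph{almost \blue{}} if it has exactly
	one \red{} edge, and \emph{almost \red{}} if it has exactly one \blue{} edge.
	The coloring is a \emph{NAC-coloring} if both colors occur and no cycle is almost \blue{} or almost \red{}.
\end{defn}

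Given a labeling~$\lambda$, let $X$ be the set of all realizations compatible with it.
We orient the edges arbitrarily, once and for all. The \emph{direction} of an edge~$e$ oriented from $u$
to~$v$ is the function
\[
	W_e\colon X\rightarrow\CC\,,\qquad W_e(\rho)=\frac{\rho(v)-\rho(u)}{\lambda(e)}\,.
\]
All its values have modulus one, so $\overline{W_e}=1/W_e$.

\begin{lem}\label{lem:directions}
	Let $\lambda$ be a labeling of a connected graph~$G$ with at least one edge.
	\begin{enumerate}
		\item\label{it:cycle} If $e,f_1,\dots,f_k$ are the edges of a cycle, then there are constants
		$c_1,\dots,c_k\in\RR$ such that the following identities hold on~$X$:
		\begin{equation}\label{eq:cycle}
			1=\sum_{i=1}^k c_i\,\frac{W_{f_i}}{W_e}\,,\qquad\qquad
			1=\sum_{i=1}^k c_i\,\frac{W_e}{W_{f_i}}\,.
		\end{equation}
		\item\label{it:quotients} Two realizations $\rho,\rho'\in X$ are equivalent if and only if every
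		quotient $W_e/W_f$ with $e,f\in E_G$ has the same value at $\rho$ and at~$\rho'$.
	\end{enumerate}
\end{lem}
\begin{proof}
	\ref{it:cycle}. Since the cycle closes up, we have $\lambda(e)W_e=\sum_i\pm\lambda(f_i)W_{f_i}$,
	with signs depending only on the orientations. Division by $\lambda(e)W_e$ gives the first identity,
	and the second one is its complex conjugate.

	\ref{it:quotients}. A direct isometry multiplies all directions by the same number, so it preserves the
	quotients. Conversely, if the quotients agree, then $\omega=W_e(\rho')/W_e(\rho)$ does not depend on~$e$,
	and $|\omega|=1$. The map $\rho'-\omega\rho$ takes equal values at the two ends of each edge.
	As $G$ is connected, this map is a constant~$c$, that is, $\rho'=\omega\rho+c$.
\end{proof}

\section{Monomials and NAC-colorings}\label{sec:proof}

In this section, we prove the characterization and then carry out the new argument on two small graphs.

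\begin{thm}[Grasegger, Legersk\'y, Schicho]\label{thm:main}
	Let $G$ be a connected graph with $E_G\neq\emptyset$. Then $G$ admits a flexible labeling if and only if
	it admits a NAC-coloring.
\end{thm}
\begin{proof}
	$\implies$:
	Let $\lambda$ be flexible. For an integer vector $a\in\ZZ^{E_G}$ whose entries sum to zero,
	we call the function
	\[
		W^a=\prod_{e\in E_G}W_e^{a_e}\colon X\rightarrow\CC
	\]
	a \emph{monomial}. A \emph{gap} of $a$ is an integer~$t$ with $\min_e a_e<t<\max_e a_e$ which is not an
	entry of~$a$. If $a$ has no gap, then its entries form a set of at most $|E_G|$ consecutive integers, and this
	set contains~$0$ because the sum is zero. There are only finitely many such vectors, so their monomials span
	a complex vector space~$S$ of finite dimension.

	By Lemma~\ref{lem:directions}(\ref{it:quotients}) and flexibility, one of the finitely many quotients
	$W_e/W_f$ takes infinitely many values. No nonzero polynomial vanishes at all these values, so the powers
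	of this quotient are infinitely many linearly independent monomials. Hence, not all monomials lie in~$S$.
	We choose
	\[
		W^a\notin S \quad\text{with}\quad \norm{a}^2=\sum_{e\in E_G}a_e^2 \quad\text{as small as possible.}
	\]
	By the definition of~$S$, the vector $a$ has a gap~$t$. We color an edge~$e$ \red{} if $a_e>t$ and \blue{}
	if $a_e<t$. Every edge gets a color, and both colors occur.

	Let $r$ be a \red{} edge and $b$ a \blue{} edge, so that $a_r-a_b\geq 2$. Multiplying $W^a$ by $W_b/W_r$
	lowers $a_r$ by one and raises $a_b$ by one. This keeps the sum of the entries zero and decreases
	$\norm{a}^2$ by $2(a_r-a_b-1)>0$. By minimality,
	\begin{equation}\label{eq:smaller}
		W^a\cdot\frac{W_b}{W_r}\in S\qquad\text{whenever $r$ is \red{} and $b$ is \blue{}.}
	\end{equation}
	Now suppose that some cycle is almost \blue{} or almost \red{}, and let $e$ be its edge of exceptional
	color. Take the first identity in~\eqref{eq:cycle} if $e$ is \red{}, and the second one if $e$ is \blue{}.
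	In both cases, it expresses~$1$ as a linear combination of quotients $W_b/W_r$ with $r$ \red{} and $b$
	\blue{}. Multiplying by $W^a$ and using~\eqref{eq:smaller}, we get $W^a\in S$, a contradiction.
	Therefore, we have a NAC-coloring.

	$\impliedby$:
	Let a NAC-coloring be given. We number the connected components of the graph on~$V_G$ formed by the
	\red{} edges, and write $i(v)$ for the number of the component containing~$v$.
	We define $j(v)$ in the same way from the \blue{} edges. For $z\in\CC$ with $|z|=1$, put
	\[
		\rho_z(v)=i(v)+j(v)\,z\,.
	\]
	If $uv$ is \red{}, then $i(u)=i(v)$. Moreover, $j(u)\neq j(v)$, since a \blue{} path from $u$ to~$v$ would
	form an almost \blue{} cycle with~$uv$. Thus, $\rho_z(u)-\rho_z(v)$ is $z$ times a nonzero integer
	independent of~$z$. Symmetrically, if $uv$ is \blue{}, then $\rho_z(u)-\rho_z(v)$ is a nonzero integer
	independent of~$z$. Hence, all $\rho_z$ are compatible with the same labeling~$\lambda$.
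	For a \red{} edge~$r$ and a \blue{} edge~$b$, the value of $W_r/W_b$ at $\rho_z$ is $\pm z$, with a fixed
	sign. By Lemma~\ref{lem:directions}(\ref{it:quotients}), the realizations $\rho_z$ are pairwise
	non-equivalent, so $\lambda$ is flexible.
\end{proof}

The examples below are not needed for the proof. In both of them, the graph is a cycle whose edges
$1,2,\dots$ have length one and are oriented cyclically. The first shows how an almost \blue{} or almost \red{}
cycle reduces a monomial.

\begin{exmp}
	For the triangle, we have $W_1+W_2+W_3=0$. The vector $(2,-1,-1)$ has the gap~$0$, which makes
	edge~$1$ \red{} and the triangle almost \blue{}. The first identity in~\eqref{eq:cycle} gives
	\[
		\frac{W_1^2}{W_2W_3}=-\frac{W_1}{W_3}-\frac{W_1}{W_2}\in S\,.
	\]
	For the vector $(-2,1,1)$, the triangle is almost \red{}, and the conjugate equation applies.
\end{exmp}

The second example shows how a coloring is found when the labeling is flexible.

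\begin{exmp}
	For the 4-cycle, the vectors with sum zero and no gap are the zero vector and the permutations of
	$(1,-1,0,0)$. All other integer vectors with sum zero satisfy $\norm{a}^2\geq 4$.
	For each $z$ with $|z|=1$, there is a realization as a rhombus with
	\[
		(W_1,W_2,W_3,W_4)=(1,z,-1,-z)\,.
	\]
	On these realizations, every element of~$S$ is a linear combination of $z^{-1}$, $1$ and~$z$, while the
	monomial with $a=(-1,1,-1,1)$ equals~$z^2$. So this monomial is a minimal one outside~$S$.
	Its gap~$0$ colors edges $2$ and~$4$ \red{} and edges $1$ and~$3$ \blue{}.
	Permuting the four directions gives further realizations, in which two opposite vertices may coincide.
	In this way, the six permutations of~$a$ yield all six NAC-colorings of the 4-cycle.
\end{exmp}

\section{Conclusion}

We have proved the characterization of graphs with flexible labelings by comparing a space of infinite
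dimension with one of finite dimension. The two halves of the NAC condition correspond to the two
identities in~\eqref{eq:cycle}: the closing condition of a cycle excludes almost \blue{} cycles, and its
conjugate excludes almost \red{} ones.

The argument suggests a further question. In~\cite{GLSinjective}, valuations are used to attach a set of
active NAC-colorings to an algebraic motion. If we restrict the monomials to such a motion, can all its active
NAC-colorings be recovered from gaps of monomials that are not linear combinations of smaller ones?

\end{document}
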